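\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\yesdist}{\mathcal{D}_{\mathsf{YES}}}
\newcommand{\nodist}{\mathcal{D}_{\mathsf{NO}}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cost}{cost}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}

\title{Constant-Query Testers for Constraint Satisfaction:\\ When Is the Constant Polynomial?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every constraint satisfaction problem (CSP) of width 1, such as Horn-SAT, satisfiability can be tested in the bounded-degree model with a number of queries that depends only on the degree bound $d$ and the distance parameter $\epsilon$. We ask when this number can be polynomial.

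\smallskip
We settle the question for all conservative (that is, list) CSPs, of any domain size and arity. A tester with $\poly(d/\epsilon)$ queries exists if and only if the constraint language has width 1 and cannot define an order. Every other language needs either $2^{\Omega(1/\sqrt{\epsilon})}$ or $\Omega(\sqrt n)$ queries on instances with $n$ variables.

\smallskip
The exponential bound comes from directed reachability. In digraphs of constant degree, $2^{\Omega(1/\sqrt{\epsilon})}$ queries are needed to tell whether two terminal sets are joined by no path or by $\epsilon n$ arc-disjoint paths, even when arcs can be followed in both directions.
\end{abstract}

\section{Introduction}

A tester for a constraint satisfaction problem reads a small part of an instance and decides whether the instance is satisfiable or far from satisfiable. Recent work has determined which CSPs have testers with sublinear query complexity \cite{Fei26,Yos26}, and many CSPs are known to have testers whose complexity does not grow with the instance at all \cite{Yos11,KOTYZ12}. The known bounds for these constant-query testers are at least exponential in the inverse of the distance parameter. This paper determines, for all list CSPs, when that dependence can be made polynomial.

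\paragraph{The Bounded-Degree Model:} A \emph{language} $\Gamma$ is a finite set of relations over a finite domain $A$. An instance consists of $n$ variables and a collection of constraints $R(x_1,\ldots,x_m)$ with $R\in\Gamma$. In the bounded-degree model \cite{GR02,Yos11}, each variable occurs in at most $d$ constraints, and a query $(x,i)$ returns the $i$-th constraint containing $x$, if there is one. An instance is \emph{$\epsilon$-far} if every assignment violates at least $\epsilon dn$ constraints. A \emph{tester} accepts satisfiable instances and rejects $\epsilon$-far ones, each with probability at least $2/3$. It is \emph{one-sided} if it never rejects a satisfiable instance. Throughout, $\Gamma$ is fixed and hidden constants may depend on it.

\paragraph{Known Algorithms:} A language has \emph{width 1} if arc consistency decides its instances. Yoshida \cite{Yos11} showed how to solve the basic linear programming relaxation locally. Together with the work of Kun, O'Donnell, Tamaki, Yoshida and Zhou \cite{KOTYZ12}, this gives a constant-query tester for every width-1 language. The bound proved in \cite{Yos11} is doubly exponential in $\poly(d/\epsilon)$, and a direct simulation of arc consistency gives $d^{O(1/\epsilon)}$ (Observation~\ref{obs:easy}). Yoshida and Kobayashi \cite{YK12} tested $(s,t)$-disconnectivity of sparse graphs with $O(1/\epsilon^2)$ queries in the undirected case and $2^{O(1/\epsilon)}$ queries in the directed case. They also gave a constant-query tester for Horn-SAT. Beyond width 1, Yoshida \cite{Yos26} recently gave a sublinear tester for every language of bounded width.

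\paragraph{Known Lower Bounds:} The general lower bounds concern the dependence on $n$. Testing takes $\Omega(\sqrt n)$ queries when the basic relaxation does not decide satisfiability \cite{Yos11}, and $\Omega(n)$ queries when the language has unbounded width \cite{Fei26}. Neither applies to width 1.

The closest earlier results are the lower bounds of \cite{YK12}, which match their two disconnectivity testers. To our knowledge, their directed bound is for testers that see outgoing arcs only. A CSP tester is stronger than that, since the implication $x\Rightarrow y$ is visible from both $x$ and $y$. We know of no earlier superpolynomial lower bound in $1/\epsilon$ for a width-1 language in this model. For other problems, the question of $\poly(d/\epsilon)$ complexity has gone both ways: the answer is positive for minor-closed properties \cite{KSS19} and negative for estimating the size of a maximum matching \cite{BRR23}.

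\paragraph{Our Contribution:} A relation is \emph{definable} over $\Gamma$ if it is the projection of the solution set of some instance; this is usually called primitive positive definability. We say that $\Gamma$ \emph{defines an order} if some definable binary relation is reflexive and transitive on a subset of $A$, has no pairs outside that subset, and is not symmetric. Otherwise $\Gamma$ is \emph{order-free}. A language is \emph{conservative} if it contains every nonempty subset of $A$ as a unary relation, so that instances may give each variable a list of allowed values \cite{Bul11}. We prove the following classification.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a conservative language.
\begin{enumerate}
\item[(a)] If $\Gamma$ has width 1 and is order-free, it has a one-sided tester with $\poly(d/\epsilon)$ queries.
\item[(b)] If $\Gamma$ has width 1 and defines an order, then $d^{O(1/\epsilon)}$ queries suffice, and for some fixed $d$ every tester needs $2^{\Omega(1/\sqrt\epsilon)}$ queries.
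\item[(c)] If $\Gamma$ does not have width 1, then for some fixed $d$ and $\epsilon$ every tester needs $\Omega(\sqrt n)$ queries.
\end{enumerate}
\end{theorem}

\begin{remark}
All our lower bounds hold against adaptive testers with two-sided error. Those stated in terms of $\epsilon$ hold for every sufficiently small $\epsilon$ and infinitely many $n$.
\end{remark}

Theorem~\ref{thm:main} covers every Boolean language that has both unit clauses. For example, unit clauses together with equalities and clauses of positive literals fall under (a), Horn-SAT falls under (b), and 2SAT falls under (c). The obstacle in (b) is familiar from space complexity. Defining an order makes such a CSP $\mathsf{NL}$-hard \cite{LT09}, and list homomorphism problems for digraphs are known to be either $\mathsf{NL}$-hard or in logarithmic space \cite{EHLR14}. For testers, we obtain an unconditional separation.

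\paragraph{Implications for Directed Reachability:} The lower bound in (b) rests on a statement about digraphs with two marked sets of vertices $S$ and $T$.

\begin{theorem}\label{thm:reach}
Consider $n$-vertex digraphs with in-degrees and out-degrees at most $3$. Distinguishing, with probability $2/3$, those with no path from $S$ to $T$ from those with $\epsilon n$ arc-disjoint such paths requires $2^{\Omega(1/\sqrt\epsilon)}$ queries. This holds even if a query to a vertex returns its marks and all its in-neighbors and out-neighbors.
\end{theorem}

In particular, $\poly(1/\epsilon)$ queries do not suffice to approximate the directed maximum flow from $S$ to $T$ within any constant factor and additive error $\epsilon n$.

\paragraph{Implications for Other Languages:} Both halves of the argument reach past conservative languages. A language has \emph{thin obstructions} if unsatisfiability is always witnessed by a tree of bounded Strahler number (Definition~\ref{def:thin}). This is the duality with trees of bounded pathwidth studied by Carvalho, Dalmau and Krokhin \cite{CDK10}.

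\begin{theorem}\label{thm:general}
Let $\Gamma$ be any language that contains all one-element unary relations. If $\Gamma$ defines an order, then for some fixed $d$ every tester needs $2^{\Omega(1/\sqrt\epsilon)}$ queries. If $\Gamma$ is order-free and has thin obstructions, then it has a one-sided tester with $\poly(d/\epsilon)$ queries.
\end{theorem}

Our results leave two gaps. We prove that order-free languages of width 1 have thin obstructions only in the conservative case. We also do not determine the power of $1/\epsilon$ in the exponent in (b).

\paragraph{Paper Organization:} Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:prelim} collects definitions and cited tools. Sections~\ref{sec:input}--\ref{sec:indist} prove the exponential lower bound. Section~\ref{sec:tester} gives the polynomial tester. Section~\ref{sec:conservative} treats conservative languages and completes the proof of Theorem~\ref{thm:main}.

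\section{A High-Level Overview of Our Proofs}\label{sec:overview}

This section is informal, and nothing later depends on it.

\subsection{The Input Digraph}

\paragraph{Step 1 --- The Chain:} In a far instance, the paths from $S$ to $T$ run through a chain of about $k$ vertex classes. In a satisfiable instance, the middle link of the chain is missing. By itself, the chain is easy to test, since a random walk traverses it in $\poly(k)$ steps.

\paragraph{Step 2 --- Decoys:} We let only a small fraction of the arcs of each class continue along the chain, and send the others to decoy vertices. Rare edges concealed by a hierarchy of decoys, and the analysis of such graphs through hidden labels on a tree, are techniques from the matching lower bound of Behnezhad, Roghani and Rubinstein \cite{BRR23}. Their decoys are few in number, so they hardly change the size of a matching however they are attached. Ours must not create even one path from $S$ to $T$.

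This leads to a counting obstacle. A set that many arcs enter and none leave must contain vertices whose in-degree exceeds their out-degree, and a tester can look for these. We therefore arrange the vertices in equal layers joined by perfect matchings, and let the \emph{fraction} of decoys change from one layer to the next. All the imbalance then sits in the two end layers, where it is the same for every vertex.

\paragraph{Step 3 --- Independent Bits:} The decoys of different classes must be kept apart, as a common pool could be recognized by short walks back to $S$. Also, the decoys near $S$ must look like ordinary vertices when seen from $T$, and vice versa. We give each vertex one hidden bit per class and make these bits independent. Odd bits pull a vertex to the side of $S$, even bits pull it to the side of $T$, and the active bit of smallest index decides. Each bit has density $\Theta(1/k)$ and there are about $k$ layers, which gives $\epsilon=\Theta(1/k^2)$.

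\subsection{Formalizing the Lower Bound: Evaluating Labels on Demand}

The tester sees a forest, and the marks reveal only bits 1 and 2. We compute a bit only when it is needed, by tracing its history toward the root, much as in coupling from the past \cite{PW96}. The trace of bit $i$ is often cut short, and only rarely requires bit $i+1$ or $i+2$. A supermartingale shows that $Q$ queries require the last two bits with probability $O(Q/2^k)$. Those are the only bits on which the two distributions differ.

\subsection{The Tester}

Arc consistency derives facts of the form ``$x\in B$.'' When a constraint makes two facts \emph{equivalent}, we join them by an undirected edge. Random walks can propagate facts through this undirected graph at polynomial cost, up to a small fraction of errors. One such round shrinks the lists, which may create new equivalences. We show that for order-free languages a constant number of rounds does the work of arc consistency on any path, and hence on any thin tree. For conservative languages, a Ramsey argument shows that every minimal unsatisfiable tree is thin.

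\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation:} We write $r$ for the largest arity in $\Gamma$ and assume $d\ge2$. Constraints may be repeated, and a variable may occupy several positions of a constraint. Given lists $D=(D_x)$ with $D_x\subseteq A$ and a constraint $R(x_1,\ldots,x_m)$, we put $R[D]=R\cap(D_{x_1}\times\cdots\times D_{x_m})$. The lists are \emph{arc consistent} if, for every constraint and every position $i$, the $i$-th projection of $R[D]$ is $D_{x_i}$. The language has \emph{width 1} if every instance with nonempty arc consistent lists is satisfiable.

\paragraph{CSP definitions/tools:} A \emph{polymorphism} is an operation on $A$ that preserves every relation of $\Gamma$ when applied coordinatewise. It then preserves every definable relation. A \emph{homomorphism} between instances is a map on variables that sends constraints to constraints.

An instance is a \emph{tree} if its variable--constraint incidence graph, with one edge per position, is a tree. We root trees at a variable. For a rooted tree $J$, we let $U(J)$ be the set of values that the root takes in solutions of $J$. The \emph{Strahler number} of a leaf is $1$. That of any other node is the maximum over its children, increased by one if two children attain it. The Strahler number of $J$ is that of its root.

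\begin{proposition}[\cite{FV98,DP99}]\label{prop:width}
If $\Gamma$ has width 1, then it has a commutative binary polymorphism, and every unsatisfiable instance admits a homomorphism from an unsatisfiable tree.
\end{proposition}

\begin{definition}[Thin Obstructions]\label{def:thin}
A language has thin obstructions if, for some $s$, every unsatisfiable instance admits a homomorphism from an unsatisfiable tree of Strahler number at most $s$.
\end{definition}

A \emph{fractional solution} consists of a distribution $\nu_x$ on $A$ for each variable and, for each constraint $R(x_1,\ldots,x_m)$, a distribution on $R$ with marginals $\nu_{x_1},\ldots,\nu_{x_m}$.

\begin{proposition}[\cite{Yos11}]\label{prop:lp}
Suppose that some unsatisfiable instance, in which no constraint repeats a variable, has a fractional solution. Then for some fixed $d$ and $\epsilon$, every tester needs $\Omega(\sqrt n)$ queries.
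\end{proposition}

\paragraph{Combinatorial tools:} We use four further results.

\begin{proposition}[Expansion \cite{Fri08}]\label{prop:expander}
Take two independent uniformly random permutations of an $m$-element set, and draw an arc from each element to each of its two images. With probability $1-o(1)$ as $m\to\infty$, at least $\min(|X|,m-|X|)/8$ arcs leave every subset $X$.
\end{proposition}

Indeed, by \cite{Fri08} the underlying $4$-regular multigraph has second eigenvalue below $3.5$ with probability $1-o(1)$. So at least $\min(|X|,m-|X|)/4$ arcs cross the cut, and exactly half of them leave $X$.

\begin{proposition}[Factorization Forests \cite{Sim90}]\label{prop:simon}
For every finite semigroup there is a number $H$ such that every nonempty word over the semigroup can be split recursively into single letters, with recursion depth at most $H$. Each split is either into two consecutive blocks, or into several consecutive blocks that all have the same product $E$, where $EE=E$.
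\end{proposition}

In a complete ordered binary tree, let $c\wedge c'$ be the lowest common ancestor of two leaves. Three leaves $c<c'<c''$ form a \emph{left triple} if $c\wedge c'$ lies below $c'\wedge c''$, and a \emph{right triple} otherwise.

\begin{proposition}[Ramsey Theorem for Trees \cite{Mil79,BP10}]\label{prop:ramsey}
For all $m$ and $q$ there is $m'$ with the following property. If the triples of leaves of the complete binary tree of depth $m'$ are colored with $q$ colors, then some set of leaves spans a subdivision of the complete binary tree of depth $m$ in which all left triples have one color and all right triples have one color.
\end{proposition}

\begin{proposition}[Tournament Games \cite{FR92,LLL93}]\label{prop:tournament}
Let $W$ be a skew-symmetric matrix whose off-diagonal entries are $\pm1$. There is exactly one probability vector $\nu$ with $W\nu\le0$.
\end{proposition}

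\section{The Input Distributions and Their Properties}\label{sec:input}

We define distributions $\yesdist$ and $\nodist$ on marked digraphs. The first has no path from $S$ to $T$, and the second has many. Fix an even integer $k\ge2$, and set
\[
\alpha=\frac1{8k},\qquad p=\frac1{100}.
\]
All probabilities below are rational. We let $N$ tend to infinity through multiples of their common denominator, with $k$ fixed.

\paragraph{The vertex set:} There are $k+2$ layers of $N$ vertices each, so $n=(k+2)N$. From left to right, they are
\[
V_1,\ V_3,\ \ldots,\ V_{k+1},\ V_{k+2},\ V_k,\ \ldots,\ V_4,\ V_2 .
\]
Every vertex has a hidden label in $\{0,1\}^{k+2}$. Let $\pi_j$ be the product distribution on labels in which bit $i$ has the following mean.
\begin{itemize}
\item If $i$ and $j$ have the same parity, the mean is $2\alpha$ for $i<j$, is $\alpha$ for $i=j$, and is $0$ for $i>j$.
\item If they have different parities, the mean is $2\alpha$ for $i\le k$ and is $\alpha$ for $i>k$.
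\end{itemize}
Exactly $N\pi_j(\sigma)$ vertices of $V_j$ have label $\sigma$, and we call them a \emph{class}. The set $S$ consists of the vertices of $V_1$ with $\sigma_1=1$. The set $T$ consists of the vertices of $V_2$ with $\sigma_1=0$ and $\sigma_2=1$.

\paragraph{The joint laws:} For $i\le k$, \emph{stage $i$} joins the \emph{outer} layer $V_i$ to the \emph{inner} layer $V_{i+2}$. It has a joint law $\mu_i$ on an outer label $\sigma$ and an inner label $\tau$. The two labels agree outside bits $i$ and $i+2$. These shared bits have the same law under $\pi_i$ and $\pi_{i+2}$, and are drawn from it. We set $\sigma_{i+2}=0$. Given the shared bits, put $\delta=p\alpha(1-\sigma_{i+1})$ and draw $(\sigma_i,\tau_i,\tau_{i+2})$ from the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
(\sigma_i,\tau_i) & (0,0) & (0,1) & (1,1) & (1,0)\\ \hline
\tau_{i+2}=0 & (1-2\alpha)(1-\alpha) & \alpha(1-\alpha)+\delta & \alpha(1-\alpha)-\delta & 0\\
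\tau_{i+2}=1 & (1-2\alpha)\alpha-\delta & \alpha^2 & \alpha^2 & \delta
\end{array}
\]
For either value of $\delta$, the bit $\sigma_i$ has mean $\alpha$, and $\tau_i$ and $\tau_{i+2}$ are independent with means $2\alpha$ and $\alpha$. Thus $\mu_i$ has marginals $\pi_i$ and $\pi_{i+2}$.

The two middle layers satisfy $\pi_{k+1}=\pi_{k+2}$, and this law is invariant under exchanging bits $k+1$ and $k+2$. In $\yesdist$, the joint law across the middle makes the two labels equal. In $\nodist$, it obtains one label from the other by this exchange. The two distributions differ in nothing else.

\paragraph{The arc set:} Between consecutive layers with joint law $\mu$, choose uniformly among the perfect matchings that have exactly $N\mu(\sigma,\tau)$ pairs with labels $(\sigma,\tau)$ for all $\sigma,\tau$. Direct these arcs from left to right. Inside each class, add the arcs of two uniformly random permutations. All choices are independent, and the vertices receive uniformly random distinct names. Every in-degree and out-degree is at most $3$.

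For a set $X$ of vertices, let $\cost(X)$ be the number of arcs leaving $X$, plus $|S\setminus X|+|T\cap X|$.

\begin{lemma}\label{lem:yes}
Every digraph in the support of $\yesdist$ has a set of cost $0$. In particular, it has no path from $S$ to $T$.
\end{lemma}

\begin{proof}
Let $\val(\sigma)=1$ if $\sigma$ is nonzero and its first nonzero bit has odd index, and let $\val(\sigma)=0$ otherwise. The vertices of value $1$ include $S$ and avoid $T$, so it suffices to show that no arc decreases the value. Arcs inside a class or across the middle preserve the label.

Consider a pair $(\sigma,\tau)$ at stage $i$. If $(\sigma_i,\tau_i)=(1,0)$, the table forces $\sigma_{i+1}=\tau_{i+1}=0$ and $\tau_{i+2}=1$. Either both labels have the same first nonzero bit below $i$, or their first nonzero bits are $i$ and $i+2$. In both cases the values agree.

Otherwise $\tau$ arises from $\sigma$ by turning on some bits of the parity of $i$. For odd $i$ this gives $\val(\sigma)\le\val(\tau)$, and the arc goes from the outer to the inner layer. For even $i$ it gives $\val(\tau)\le\val(\sigma)$, and the arc goes from the inner to the outer layer.
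\end{proof}

\begin{lemma}\label{lem:no}
With probability $1-o(1)$, every set in a digraph drawn from $\nodist$ has cost at least $n/(64000k^2)$.
\end{lemma}

\begin{proof}
Let $C_j$ be the class in $V_j$ whose label has only bit $j$ on, and put $m=p\alpha N/2$. Since $(1-2\alpha)^{k+1}\ge1/2$, we have $|C_j|\ge\alpha N/2=100m$. By the entry $\delta$ of the table, stage $i$ has at least $m$ arcs between $C_i$ and $C_{i+2}$. Across the middle, $C_{k+1}$ is matched to $C_{k+2}$. So in the sequence
\[
C_1,\ C_3,\ \ldots,\ C_{k+1},\ C_{k+2},\ \ldots,\ C_4,\ C_2,
\]
each class sends $m$ vertex-disjoint arcs to the next. Also $C_1\subseteq S$ and $C_2\subseteq T$.

With probability $1-o(1)$, Proposition~\ref{prop:expander} applies to all these classes. Suppose that $\cost(X)<m/20$. Then in each $C_j$, fewer than $0.4m$ vertices lie on the minority side of $X$. The majority of $C_1$ is in $X$ and the majority of $C_2$ is not. Hence some class has its majority in $X$ while the next one does not. More than $m-0.8m$ arcs between these two classes leave $X$, a contradiction. Finally, $m/20=N/(32000k)\ge n/(64000k^2)$.
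\end{proof}

\section{A Reduction to a Label Process on Forests}\label{sec:forest}

We strengthen the queries. A query to a vertex returns its layer, its marks, and the neighbor in each of its at most six \emph{slots}. There is one slot for each incident matching, and there are two for each permutation of its class.

\paragraph{The forest process:} In this process, a query to a name not seen before creates a new root. The root has a uniformly random layer $j$ and a label drawn from $\pi_j$. When a vertex is first queried, each of its unfilled slots receives a new child with a random unused name. Given the parent's label, the labels of the children are independent. A child in a permutation slot copies the label. A child in a matching slot draws its label from the joint law of the two layers, conditioned on the parent's label. Marks are determined from labels as before. The process has a $\mathsf{YES}$ and a $\mathsf{NO}$ version, according to the law used across the middle.

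\begin{lemma}\label{lem:forest}
Fix $k$ and $Q$. For every algorithm making $Q$ queries, its view of a digraph from $\yesdist$ is within total variation distance $o(1)$ of its view of the $\mathsf{YES}$ forest process as $N\to\infty$. The same holds for $\nodist$ and the $\mathsf{NO}$ process.
\end{lemma}

\begin{proof}
Expose the digraph one name or slot at a time. Condition on everything exposed so far, including the labels of the at most $7Q$ vertices seen. A new name belongs to a uniformly random unseen vertex, so its layer and label have the required law up to an error of $o(1)$.

Now expose a matching slot of a vertex with label $\sigma$. The unexposed part of this matching is uniform among the matchings with the remaining numbers of pairs of each type. These numbers are $N\mu(\sigma,\tau)-O(Q)$. So the label of the partner has law $\mu(\cdot\mid\sigma)$ up to an error of $o(1)$. Given its label, the partner is uniform among the vertices of its class whose corresponding slot is unexposed. Every nonempty class has $\Omega_k(N)$ vertices, so the partner is unseen with probability $1-o(1)$. The same is true of a permutation slot. The name of an unseen vertex is uniform among the unused names. Summing these errors over at most $7Q$ steps proves the lemma.
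\end{proof}

\section{Indistinguishability of the Two Distributions}\label{sec:indist}

We generate the labels in the forest by placing an independent random map on each edge, which computes the child's label from the parent's. An edge of stage $i$ is \emph{inward} if its child lies in $V_{i+2}$, and \emph{outward} if its child lies in $V_i$. We say that an inward edge \emph{writes} bits $i$ and $i+2$, and that an outward edge writes bit $i$. An outward edge also sets bit $i+2$ to zero. All other bits are copied.

\begin{claim}\label{clm:maps}
The maps at stage $i$ can be chosen as follows.
\begin{itemize}
\item On an inward edge, the written bits depend only on bits $i$ and $i+1$ of the parent. With probability at least $1-2p$, they depend only on bit $i$.
\item On an outward edge, the written bit is the constant $0$ with probability $1/2$, and is a copy of the parent's bit $i$ with probability $1/2-3p$. Otherwise it depends only on the parent's bits $i$, $i+1$ and $i+2$.
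\end{itemize}
\end{claim}

\begin{proof}
Given $\sigma_i$, changing $\sigma_{i+1}$ changes the law of $(\tau_i,\tau_{i+2})$ by at most $p\alpha/\Pr[\sigma_i]\le p$ in total variation. Couple these two laws optimally for each of the two values of $\sigma_i$. This gives the inward map.

For the outward map, let $q$ be the conditional probability that $\sigma_i=1$ given $\tau$. The table gives $q\le p/(1-2\alpha)\le2p$ if $\tau_i=0$, and $1/2-p\le q\le1/2$ if $\tau_i=1$. Draw $\xi$ uniformly from $[0,1]$, and set $\sigma_i=1$ exactly when $\xi<q$. The map is the constant $0$ if $\xi\ge1/2$, and copies $\tau_i$ if $2p\le\xi<1/2-p$.
\end{proof}

\begin{lemma}\label{lem:indist}
For every algorithm making $Q$ queries, its views of the $\mathsf{YES}$ and $\mathsf{NO}$ forest processes are within total variation distance $7Q/2^{k+1}$.
\end{lemma}

\begin{proof}
We describe one simulation that serves both processes. It draws root labels immediately, but leaves each map unexamined until it is needed. A \emph{request} $(v,i)$ asks for bit $i$ of the label of $v$. A query to $v\in V_1$ issues the request $(v,1)$, and a query to $v\in V_2$ issues $(v,1)$ and $(v,2)$. No other label information is needed to answer queries.

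If a request with $i>k$ is issued, the simulation \emph{aborts}. Otherwise it processes $(v,i)$ by climbing from $v$ to the first vertex $u$, possibly $v$ itself, that is a root or whose parent edge writes bit $i$. If $u$ is a root, or if this edge has already been evaluated, the answer is known. If not, the simulation examines the map on the edge. It issues requests at the parent of $u$ for the bits that the map needs according to Claim~\ref{clm:maps}, processes them recursively, and records the written bits. New requests are always closer to the root, so the recursion ends.

Bit $i$ is requested only in layers where its mean is positive. A climb cannot leave these layers, because doing so would cross an inward edge of stage $i-2$, which writes bit $i$. Hence every edge that is climbed copies bit $i$. This includes the middle edges in both processes, since $i\le k$. Therefore, unless it aborts, the simulation answers correctly for both processes when they are run with the same root labels and maps. It remains to bound the probability of aborting.

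Give the request $(v,i)$ weight $2^i$ if $v\in V_i$, and weight $\frac32\cdot2^i$ otherwise. A climb neither enters nor leaves $V_i$, so $(u,i)$ has the same weight as $(v,i)$. A map that is examined for the first time is independent of the entire history. There are three cases.
\begin{itemize}
\item The edge is inward at stage $i$. The request has weight $\frac32\cdot2^i$, and the new requests have expected total weight at most $2^i+2p\cdot3\cdot2^i=1.06\cdot2^i$.
\item The edge is inward at stage $i-2$. The request has weight $2^i$, and the new requests have expected total weight at most $1.06\cdot2^{i-2}$.
\item The edge is outward at stage $i$. The request has weight $2^i$. The parent lies in $V_{i+2}$, so the new requests have expected total weight at most
\[
\tfrac12\cdot\tfrac32\cdot2^i+3p\,(3\cdot2^i+4\cdot2^i)=0.96\cdot2^i .
\]
\end{itemize}
A query issues requests of total weight at most $7$. Let $\Phi$ be the total weight of the issued requests whose processing has not begun, plus $7$ times the number of remaining queries. Then $\Phi$ is a nonnegative supermartingale that starts at $7Q$. An abort forces $\Phi\ge2^{k+1}$, and by the maximal inequality this has probability at most $7Q/2^{k+1}$.
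\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
Let $k$ be the largest even integer with $64000k^2\epsilon\le1$. By Lemma~\ref{lem:yes}, a digraph from $\yesdist$ has no path from $S$ to $T$. By Lemma~\ref{lem:no} and Menger's theorem, a digraph from $\nodist$ has $\epsilon n$ arc-disjoint paths with probability $1-o(1)$. A correct algorithm thus distinguishes the two distributions with advantage $1/3-o(1)$. By Lemmas~\ref{lem:forest} and~\ref{lem:indist}, this is impossible with $Q\le2^k/11$ queries once $N$ is large.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}]
Let $\preceq$ be a definable order, and choose $a\preceq b$ with $b\not\preceq a$. Fix an instance whose projection onto two of its variables is $\preceq$. Given a digraph from Section~\ref{sec:input}, create a variable for each vertex. For each arc $(u,v)$, add a copy of the fixed instance expressing $u\preceq v$, with private auxiliary variables. Constrain the vertices of $S$ to equal $b$ and those of $T$ to equal $a$.

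The result has $O(n)$ variables and constant degree. We name auxiliary variables by the tail and slot of their arc, leaving unused names isolated. Each query can then be answered with $O(1)$ queries to the digraph.

If $\cost(X)=0$, then assigning $b$ to $X$ and $a$ to its complement extends to a solution. Conversely, given any assignment $f$, put $X=\{v: b\preceq f(v)\}$. By transitivity, the copy on each arc leaving $X$ contains a violated constraint. Each vertex of $S\setminus X$ or $T\cap X$ violates its unary constraint. So $f$ violates at least $\cost(X)$ constraints.

Thus $\yesdist$ yields satisfiable instances, and $\nodist$ yields $\Omega(1/k^2)$-far instances with probability $1-o(1)$. Take $k=\Theta(1/\sqrt\epsilon)$ and apply Lemmas~\ref{lem:forest} and~\ref{lem:indist}.
\end{proof}

\section{A Polynomial Tester for Order-Free Languages}\label{sec:tester}

A \emph{fact} is a pair $(x,B)$ with $B\subseteq A$, read as ``$x\in B$.'' Propagation along equivalences is the principle of symmetric Datalog \cite{ELT07}. The graph of equivalent facts used below also appears in the sublinear tester of Yoshida \cite{Yos26}, which likewise shrinks lists in rounds. Here we need the number of rounds to be independent of $\epsilon$, and the cost of a round to be independent of $n$.

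\begin{definition}[Propagation Sequences]
A propagation sequence of length $K$ consists of sets of facts $F^0,\ldots,F^{K-1}$, together with the lists
\[
D^0_x=A,\qquad D^{j+1}_x=D^j_x\cap\bigcap_{(x,B)\in F^j}B .
\]
It is \emph{closed} at a constraint $R(x_1,\ldots,x_m)$ if the following hold for every $j<K$.
\begin{enumerate}
\item[(i)] If $t_i\in B$ for all $t\in R[D^j]$, then $(x_i,B)\in F^j$.
\item[(ii)] If $i\ne i'$, and $t_i\in B\Leftrightarrow t_{i'}\in B'$ for all $t\in R[D^j]$, then $F^j$ contains both or neither of $(x_i,B)$ and $(x_{i'},B')$.
\end{enumerate}
\end{definition}

\subsection{A Constant Number of Rounds Suffices}

We begin with paths. The next lemma plays the role that Kazda's passage from linear to symmetric Datalog \cite{Kaz18} plays in space complexity, but it uses only facts about single variables. Given binary relations $E_1,\ldots,E_L$, a \emph{walk} is a sequence $a_0,\ldots,a_L$ with $(a_{\ell-1},a_\ell)\in E_\ell$ for all $\ell$.

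\begin{lemma}\label{lem:path}
Let $\Gamma$ be order-free. There is a constant $\kappa$ with the following property. Consider a propagation sequence that is closed at every constraint, and a time $j\le K-\kappa$. Let $x_0,\ldots,x_L$ be variables, with $L\ge1$, and let $E_1,\ldots,E_L$ be definable relations. Suppose that for each $\ell$, some constraint has $x_{\ell-1}$ and $x_\ell$ in two different positions, and that the projection of its relation $R[D^j]$ onto these positions is contained in $E_\ell$. Then every value in $D^{j+\kappa}_{x_\ell}$ is the $\ell$-th term of a walk from $D^j_{x_0}$ to $D^j_{x_L}$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:simon} to the word $E_1\cdots E_L$, in the semigroup of binary relations on $A$ under composition. We use induction on the depth, showing that if $\kappa'$ rounds suffice for the blocks, then $3\kappa'+1$ suffice for the word. Note that the hypothesis at time $j$ implies the hypothesis at all later times. For a single letter, one round suffices by (i).

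Put $X=D^j_{x_0}$ and $Y=D^j_{x_L}$. Suppose there are $q$ blocks, and let $y_1,\ldots,y_{q-1}$ be the variables between them. It is enough to prove that at time $j+2\kappa'+1$, every value in the list of each $y_i$ lies on a walk from $X$ to $Y$. One more application of the induction hypothesis to each block then handles all other positions. For $q=2$, the required statement follows directly by induction at time $j+\kappa'$.

So let $q\ge3$, and let all blocks have product $E$ with $EE=E$. Put $Z=\{a:(a,a)\in E\}$. The relation $E\cap Z^2$ is definable, reflexive on $Z$, and transitive. As $\Gamma$ is order-free, it is an equivalence relation.

Any value $a$ with both an $E$-predecessor and an $E$-successor belongs to $Z$. To see this, use $E=E^{|A|+1}$ and the pigeonhole principle to find $z,z'\in Z$ with $(z,a),(a,z')\in E$. Then $(z,z')\in E$, so $(z',z)\in E$, and therefore $(a,a)\in E$.

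Let $X'$ be the set of $E$-successors of $X$ in $Z$, and let $Y'$ be the set of $E$-predecessors of $Y$ in $Z$. Both are unions of equivalence classes. By induction, at time $j+\kappa'$ the lists of all $y_i$ lie in $Z$, the list of $y_1$ lies in $X'$, and the list of $y_{q-1}$ lies in $Y'$.

Apply the induction hypothesis again. At time $j+2\kappa'$, every listed value in blocks $2,\ldots,q-1$ lies on a walk through its block from $Z$ to $Z$. The two ends of such a walk are equivalent. Two such walks that meet can be spliced, so they determine the same equivalence class. This assigns a class to every listed value at every position from $y_1$ to $y_{q-1}$. At $y_i$, it is the class of the value itself. By splicing again, listed values joined by $E_\ell$ have the same class.

Let $B_\ell$ consist of the listed values at position $\ell$ whose class is contained in $X'$. Rule (ii) applies to $(x_{\ell-1},B_{\ell-1})$ and $(x_\ell,B_\ell)$ at time $j+2\kappa'$. At $y_1$ this set is the whole list, so that fact is present by (i). Thus all these facts are present, and one round later the lists of all $y_i$ lie in $X'$. By symmetry they also lie in $Y'$. Each $z\in X'\cap Y'$ lies on a walk from $X$ to $Y$ that takes the value $z$ at every $y_i$.
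\end{proof}

\begin{lemma}\label{lem:rounds}
Let $\Gamma$ be order-free and have thin obstructions. There is a constant $K$ such that an instance is satisfiable whenever it has a propagation sequence of length $K$ that is closed at every constraint and has no empty list.
\end{lemma}

\begin{proof}
We claim that on a tree $J$ with root $v$ and Strahler number at most $s$, every closed sequence satisfies $D^{s(\kappa+1)}_v\subseteq U(J)$. The proof is by induction on $s$.

Walk from the root to a leaf, always moving to a child of largest Strahler number. Let $v=x_0,\ldots,x_L$ be the variables on this path. Each subtree hanging off the path has Strahler number at most $s-1$; for $s=1$ there are none. If such a subtree starts at a constraint, add its parent variable as the root, which does not change its Strahler number. Call these rooted trees \emph{pieces}. If the path ends in a constraint, that constraint is unary, and we count it as one more piece.

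By induction and (i), at time $j=(s-1)(\kappa+1)+1$ every listed value extends to all pieces rooted at its variable. This proves the claim if $L=0$. Otherwise, let $E_\ell$ be the relation on $(x_{\ell-1},x_\ell)$ defined by the constraint between them together with all pieces rooted at its variables. Lemma~\ref{lem:path} applies at time $j$. Every walk extends to a solution of $J$, so the claim follows.

Let $s$ be as in Definition~\ref{def:thin}, and put $K=s(\kappa+1)$. An unsatisfiable instance admits a homomorphism from a tree $J$ with $U(J)=\emptyset$ and Strahler number at most $s$. Closed sequences pull back along homomorphisms. So the image of the root has an empty list at time $K$.
\end{proof}

\subsection{Running a Round Locally}

\begin{lemma}\label{lem:local}
For every fixed $K$ and every positive integer $M$, one can sample a propagation sequence of length $K$ with the following properties.
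\begin{enumerate}
\item Every solution of the instance takes its values in the lists $D^K$.
\item The expected number of constraints at which the sequence is not closed is $O(dn/\sqrt M)$.
\item Any list $D^K_x$ can be computed with $O((dM^2)^K)$ queries.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $D^j$ has been defined. Call a fact a \emph{seed} if rule (i) requires it at some constraint. Form a multigraph on the set $V$ of all facts, with one edge for each application of rule (ii) to two different facts. Then $|V|=2^{|A|}n$, and all degrees are at most $\Lambda=dr^22^{|A|}$. Consider the random walk that follows each incident edge with probability $1/\Lambda$ and otherwise stays in place. Let $P$ be its transition matrix.

From each fact $v$, run $M$ independent walks, each with a uniformly random length in $\{0,\ldots,M-1\}$. Let $\hat\psi(v)$ be the fraction of them that visit no seed. Draw a single threshold $\theta$ uniformly from $(0,1)$, and set
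\[
F^j=\{v:\hat\psi(v)<\theta\}.
\]
All seeds belong to $F^j$, and every fact in $F^j$ is connected to a seed. A solution with values in $D^j$ makes all seeds true, and gives the same truth value to the two ends of every edge. This proves property 1 by induction on $j$.

Let $\psi_t(v)$ be the probability that a $t$-step walk from $v$ visits no seed. It vanishes on seeds, and elsewhere $P\psi_t=\psi_{t+1}\le\psi_t\le1$. Summing over edges,
\[
\sum_{uv}(\psi_t(u)-\psi_t(v))^2=\Lambda\langle\psi_t,(I-P)\psi_t\rangle\le\Lambda\sum_{v\in V}(\psi_t(v)-\psi_{t+1}(v)).
\]
The right side telescopes over $t$. By convexity, the average $\psi=\frac1M\sum_{t<M}\psi_t$ satisfies
\[
\sum_{uv}(\psi(u)-\psi(v))^2\le\Lambda|V|/M .
\]
There are at most $\Lambda|V|$ edges, so Cauchy--Schwarz gives $\sum_{uv}|\psi(u)-\psi(v)|\le\Lambda|V|/\sqrt M$.

The estimate $\hat\psi(v)$ has mean $\psi(v)$ and standard deviation at most $1/(2\sqrt M)$. An edge $uv$ therefore has exactly one end in $F^j$ with probability at most $|\psi(u)-\psi(v)|+1/\sqrt M$. The expected number of such edges is at most $2\Lambda|V|/\sqrt M$. Summing over the $K$ rounds proves property 2.

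To compute $D^{j+1}_x$, we need $D^j_x$ and the walks from the $2^{|A|}$ facts at $x$. These walks visit $O(M^2)$ facts. At each visit, $d$ queries and $O(d)$ lists of round $j$ determine the incident edges and whether the fact is a seed. Random choices are made when first needed and are then remembered. Property 3 follows by induction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:general}]
Take $K$ from Lemma~\ref{lem:rounds}. Apply Lemma~\ref{lem:local} with $M=O(1/\epsilon^2)$ large enough that the expectation in property 2 is at most $\epsilon dn/20$. The tester samples $\lceil6/\epsilon\rceil$ variables, and rejects if one of them has an empty final list. It makes $\poly(d/\epsilon)$ queries, and by property 1 it never rejects a satisfiable instance.

Suppose that the instance is $\epsilon$-far. With probability at least $0.9$, the sequence fails to be closed at no more than $\epsilon dn/2$ constraints. Delete these constraints. Also delete every variable with an empty final list, together with its constraints. By Lemma~\ref{lem:rounds}, what remains is satisfiable. So at least $\epsilon n/2$ variables have an empty list, and the sample misses all of them with probability at most $e^{-3}$.
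\end{proof}

For completeness, we record the simple bound that holds for all of width 1.

\begin{observation}\label{obs:easy}
Every width-1 language has a one-sided tester with $d^{O(1/\epsilon)}$ queries.
\end{observation}

\begin{proof}
Let each $F^j$ consist of the seeds alone, and run $\lceil2|A|/\epsilon\rceil$ rounds. Lists change at most $|A|n$ times in total, so in some round at most $\epsilon n/2$ of them change. Deleting the variables whose lists change or are empty in that round leaves nonempty arc consistent lists. Hence an $\epsilon$-far instance has at least $\epsilon n/2$ empty final lists, while a satisfiable instance has none. A final list is determined by a neighborhood of radius $O(1/\epsilon)$, and we sample $O(1/\epsilon)$ of them.
\end{proof}

\section{The Classification of Conservative Languages}\label{sec:conservative}

In this section $\Gamma$ is conservative. A binary polymorphism, written as a product, then satisfies $ab\in\{a,b\}$. If $\Gamma$ is also order-free, every definable binary relation $E$ obeys
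\begin{equation}\label{eq:sym}
(a,a),\,(b,b),\,(a,b)\in E\quad\Longrightarrow\quad(b,a)\in E,
\end{equation}
since otherwise $E\cap\{a,b\}^2$ would be an order.

\begin{lemma}\label{lem:thin}
Every order-free conservative language of width 1 has thin obstructions.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:width}, it suffices to bound the Strahler number of an unsatisfiable tree $J$ that becomes satisfiable when any constraint is deleted. The same proposition provides a commutative polymorphism.

For each constraint $c$ of $J$, fix an assignment $f_c$ that violates only $c$. For a variable $v$, let $J_v$ be the subtree rooted at $v$, and put $U_v=U(J_v)$. Then
\begin{equation}\label{eq:critical}
f_c(v)\in U_v\quad\Longleftrightarrow\quad c\notin J_v .
\end{equation}
Indeed, if $c\notin J_v$, then $f_c$ solves $J_v$. If $c\in J_v$ and $f_c(v)\in U_v$, we could change $f_c$ below $v$ to solve all of $J$.

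\paragraph{Finding a homogeneous subtree:} Suppose that a node has Strahler number at least $2m+2$. We claim that its subtree contains a copy of the complete binary tree of depth $m$, preserving ancestry and incomparability, whose inner nodes are variables and whose leaves are constraints. For $m=0$, the node or one of its children is a constraint. For $m>0$, the node or one of its children is a variable of Strahler number at least $2m+1$. This variable has two incomparable descendants of Strahler number $2m$, and we apply induction to them.

Color a left triple $c<c'<c''$ of this copy by
\[
\bigl(U_{c\wedge c''},\ f_c(c\wedge c''),\ f_{c''}(c\wedge c')\bigr),
\]
and color a right triple by $f_c(c'\wedge c'')$. Suppose that the Strahler number of $J$ exceeds a large enough constant. Then Proposition~\ref{prop:ramsey} gives a copy of depth $6$ in which left triples have color $(B,g,\rho)$ and right triples have color $\lambda$. In this copy, $f_c(v)=\lambda$ whenever the leaf $c$ is to the left of the subtree of the inner node $v$, and $f_c(v)=\rho$ whenever $c$ is to its right.

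Address the nodes of this copy by binary strings. Let $u=01$, $v_1=0100$ and $v_2=0101$, and let $c_i$ be the leftmost leaf below $v_i$. The leaf $c_i$ is the first member of a left triple that meets at $v_i$, and of another that meets at $u$. Hence
\[
U_u=U_{v_1}=U_{v_2}=B,\qquad f_{c_i}(v_i)=f_{c_i}(u)=g .
\]
By \eqref{eq:critical}, we have $\lambda,\rho\in B$ and $g\notin B$.

Let $R$ be the relation on $(v_1,v_2,u)$ defined by the constraints of $J_u$ outside $J_{v_1}$ and $J_{v_2}$. If $(x,y,z)\in R$ and $x,y\in B$, then $z\in B$. The assignments $f_c$ for $c_1$, for $c_2$, and for leaves to the left and to the right of $u$ show that $R$ contains
\[
t=(g,\lambda,g),\qquad t'=(\rho,g,g),\qquad(\lambda,\lambda,\lambda),\qquad(\rho,\rho,\rho).
\]

\paragraph{Deriving a contradiction:} Call a triple \emph{forbidden} if one entry is $g$ and the other two lie in $\{\lambda,\rho\}$. We first show that $R$ contains no forbidden triple. The entry $g$ cannot be the third one, because $g\notin B$. Suppose that $(g,y,z)\in R$ is forbidden. The definable relation
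\[
\{(x',z'):(x',y',z')\in R\text{ for some }y'\in B\}
\]
contains $(g,g)$, $(z,z)$ and $(g,z)$. By \eqref{eq:sym} it contains $(z,g)$, which again contradicts $g\notin B$. The case of the second entry is the same, with $t'$ in place of $t$.

The product $tt'=(g\rho,g\lambda,g)$ lies in $R$, so $g\rho=g$ or $g\lambda=g$. The situation is symmetric under exchanging the first two coordinates together with $\lambda$ and $\rho$. We may therefore assume that $g\rho=g$.

If $g\lambda=g$ as well, then $(g,g,g)\in R$. The relation $\{(x,y):(x,y,x)\in R\}$ contains $(g,g)$, $(\lambda,\lambda)$ and $(g,\lambda)$. By \eqref{eq:sym}, $R$ contains the forbidden triple $(\lambda,g,\lambda)$.

Otherwise $g\lambda=\lambda$. The relation
\[
\{(x,y):(x,w,w),(w,y,w)\in R\text{ for some }w\in\{g,\lambda,\rho\}\}
\]
contains $(\lambda,\lambda)$, $(\rho,\rho)$ and $(\rho,\lambda)$. By \eqref{eq:sym}, there is such a $w$ with $(\lambda,w,w),(w,\rho,w)\in R$. If $w\in\{g,\rho\}$, then $(\lambda,w,w)\,t=(\lambda,w\lambda,g)$ is a forbidden triple in $R$. If $w=\lambda$, then $(\lambda,\rho,\lambda)\,t'=(\lambda\rho,g,\lambda)$ is one. Every case is contradictory, so the Strahler number of $J$ is bounded.
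\end{proof}

The last lemma says that, for conservative languages, the basic relaxation decides no more languages than arc consistency does. It may be known to specialists, and we include a proof.

\begin{lemma}\label{lem:fractional}
If a conservative language does not have width 1, then it satisfies the hypothesis of Proposition~\ref{prop:lp}.
\end{lemma}

\begin{proof}
Suppose first that there is no commutative binary polymorphism. Take one variable for each set $\{a,b\}\subseteq A$, allowing $a=b$. For all $R\in\Gamma$ and $t,t'\in R$, impose $R(\{t_1,t'_1\},\ldots,\{t_m,t'_m\})$. A solution would be a commutative polymorphism, so there is none. The uniform distributions on the sets $\{a,b\}$ and $\{t,t'\}$ form a fractional solution.

Now suppose that there is a commutative polymorphism. For $a\ne b$, put $W_{ab}=1$ if $ab=a$ and $W_{ab}=-1$ otherwise, and put $W_{aa}=0$. Take an unsatisfiable instance with nonempty arc consistent lists $D$. Let $\nu_x$ be the distribution that Proposition~\ref{prop:tournament} gives for the restriction of $W$ to $D_x$. We show that each constraint has a distribution with these marginals.

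Let $\mu_0$ be uniform on $R[D]$. For $\eta\in\{1/2,1/3,\ldots\}$, define
\[
\mu_{j+1}=(1-\eta)\mu_j+\eta\mu_j',
\]
where $\mu'_j$ is the law of the product of two independent samples from $\mu_j$. All these distributions are supported on $R[D]$. Fix a position, with variable $x$, and let $\omega_j$ be the marginal of $\mu_j$ there. For $a\in D_x$, we have $\omega_0(a)\ge1/|R|$ and
\[
\omega_{j+1}(a)=\omega_j(a)\bigl(1+\eta(W\omega_j)_a\bigr).
\]
Take logarithms, sum over $j<\eta^{-2}$, and use $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$. The average $\bar\omega$ of these marginals satisfies $(W\bar\omega)_a\le\eta(1+\ln|R|)$. As $\eta\to0$, the corresponding averages of the $\mu_j$ have a limit point. By uniqueness in Proposition~\ref{prop:tournament}, its marginal at every position is the required $\nu_x$.

In either case, it remains to remove repeated variables. Replace each variable $x$ by copies $(x,i)$ for $1\le i\le r|A|$, and impose each constraint on every choice of copies with distinct indices. The fractional solution carries over. In any solution of the new instance, some value is taken by at least $r$ copies of each $x$. Choosing distinct indices greedily shows that these values would solve the old instance. So the new instance is unsatisfiable.
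\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Lemma~\ref{lem:thin} and the upper bound in Theorem~\ref{thm:general}. Part (b) follows from Observation~\ref{obs:easy} and the lower bound in Theorem~\ref{thm:general}. Part (c) follows from Lemma~\ref{lem:fractional} and Proposition~\ref{prop:lp}.
\end{proof}

\end{document}
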